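# A LOW THEOREM FOR PHOTON RADIATION IN A HEAT BATH

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find the zero-frequency limit of the net energy spectrum that an arbitrary reaction radiates into a bath of photons. To order $e^2$ it is finite, and it is fixed by the charges and the non-radiative rate, whatever the spins and structure of the particles. Its fluctuation part, which cancels in the decay of a neutral particle, survives in potential scattering. In the soft-current approximation, and for Born scattering in dipole electrodynamics, we also obtain the spectrum to all orders in $e$ for any prescribed loss of energy. For elastic events its zero-frequency value is of order $-1/\alpha$.

&nbsp;

Landshoff and Taylor [1] showed that the net energy spectrum $\omega\,dN/d\omega$ radiated into a heat bath can be finite at $\omega=0$, despite the singularity of the Bose distribution

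$$
f=\frac{1}{e^{\omega/T}-1}\tag{1}
$$

They worked to order $e^2$, for a neutral scalar decaying into two charged scalars, with all final momenta accepted. They discovered a fluctuation term, proportional to $f(f+1)$, whose contribution to the energy spectrum vanishes at $\omega=0$ in that model. They conjectured that it would not vanish for scattering off a potential, the problem posed by Weldon [2]. They also found that perturbation theory fails if the energy of the final particles is measured sharply.

Jizba [3] has since given diagrammatic rules for the spectrum in any order, and applied them in order $e^2$ to a scalar model. Weldon [2] and Gupta et al [4] summed the soft photons to all orders, but for the distribution of the total energy or momentum exchanged with the bath, rather than for the spectrum left in it. Thermal soft factors for amplitudes have been studied in [5], and the $T^2$ corrections to total rates in [6,7]. We know of no general formula for the low-frequency spectrum.

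We obtain three results:

(I) the zero-frequency spectrum to order $e^2$, for any reaction, any spins and any smooth selection of events, which is the thermal counterpart of Low's theorem [8];

(II) a proof of the conjecture of [1], with the exact condition under which it has an exception, together with the $T^2$ correction to any differential rate;

(III) the spectrum to all orders in $e$, at all frequencies and for a sharply measured energy loss, in the two approximations named in the abstract.

As in [1], the bath contains only photons, and $N$ is the excess over the Planck spectrum, per triggered event. Let the reacting particles have momenta $p_i$ and charges $e_i$, with $\eta_i=+1$ for those that enter and $\eta_i=-1$ for those that leave. Let $W$ be the squared non-radiative amplitude, summed over spins, and put

$$
dR=dp\;W\,(2\pi)^4\delta^4(Q),\qquad dp=\prod_i\frac{d^3p_i}{(2\pi)^32p_i^0},\qquad Q=\sum_i\eta_ip_i\tag{2}
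$$

We describe the experiment by a trigger $\Theta$, the product of the densities of the unpolarised incoming particles and the acceptance for the outgoing ones. The lowest-order rate is $R=\int dR\,\Theta$. The trigger is evaluated on the momenta that the particles have in the bath, including their thermal mass shifts. A fixed short-range potential counts as an infinitely heavy neutral particle.

For (I) we make the usual assumptions of a low-energy theorem. The particles that couple to photons are massive. Near the accepted configurations, the Green functions with their external lines removed are smooth in all momenta, including those of attached soft photons. This excludes thresholds and forward Coulomb scattering, but the interaction causing the reaction may be of any strength. The trigger is smooth and confines the momenta to a bounded region, in which none of them vanishes and the velocities are not all equal.

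Write the photon momentum as $k=\omega n$, with $n=(1,\hat{\bf n})$. Let $\epsilon=(0,\hat{\boldsymbol\epsilon})$ be a real transverse polarisation vector, so that $\epsilon^2=-1$. Define

$$
S=\sum_i\eta_ie_i\frac{\epsilon\cdot p_i}{n\cdot p_i},\qquad\qquad \kappa=\sum_i\frac{\eta_ie_i^2}{n\cdot p_i}\tag{3a}
$$

$$
D=\sum_ie_i\Big(\frac{\epsilon\cdot p_i}{n\cdot p_i}\,n^\mu-\epsilon^\mu\Big)\frac{\partial}{\partial p_i^\mu},\qquad K=\sum_i\frac{e_i^2}{n\cdot p_i}\,n^\mu\frac{\partial}{\partial p_i^\mu}\tag{3b}
$$

Here $S$ is the classical soft factor, $D$ is the orbital part of Low's subleading operator, and $K$ generates the thermal mass shifts. Charge conservation gives

$$
DQ=Sn,\qquad DS=\kappa,\qquad KQ=\kappa n\tag{3c}
$$

Result (I) is that, to order $e^2$ and at any fixed $T>0$,

$$
\boxed{\;R\;\omega\frac{dN}{d\omega\,d\Omega}=\frac1{16\pi^3}\sum_\epsilon\int dR\,\Big[S^2+2T(SD+\kappa)+T^2(D^2+K)\Big]\Theta+O(\omega^2)\;}\tag{4}
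$$

The first term is the vacuum spectrum, the second is stimulated emission minus absorption, and the third is the fluctuation term. The last two might have been expected to involve magnetic moments and other structure, since the separate contributions to the fluctuation term are as singular as $\omega^{-2}$. We shall see that they do not.

To derive (4), we begin with the counting of [1]. Put the bath in a volume $V$ and suppose that one mode initially holds $\nu$ photons. To order $e^2$, the triggered rates for it to end with $\nu+1$, $\nu-1$ and $\nu$ photons are

$$
(\nu+1)\gamma_+,\qquad \nu\gamma_-,\qquad R'+\nu\gamma_0\tag{5a}
$$

where $R'$ does not depend on $\nu$. The coefficient $\gamma_0$ comes from forward scattering of a bath photon, interfering with the non-radiative amplitude, and it includes the mass shifts. Multiply each rate by the final occupation number minus $f$, and average over $\nu$, which has mean $f$ and variance $f(f+1)$. The excess $\delta N$ in the mode is then given by

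$$
R\,\delta N=(f+1)\gamma_+-f\gamma_-+f(f+1)(\gamma_++\gamma_-+\gamma_0)\tag{5b}
$$

Since $(f+1)/f=e^{\omega/T}$, this is

$$
R\,\delta N=f(f+1)\big(e^{\omega/T}\gamma_++e^{-\omega/T}\gamma_-+\gamma_0\big)\tag{5c}
$$

In the three terms the particles lose energy $Q^0=\omega$, $-\omega$ and $0$. Hence the bracket is just $\gamma_++\gamma_-+\gamma_0$, calculated with the modified trigger

$$
G=e^{Q^0/T}\,\Theta\tag{6}
$$

Now $\nu(\gamma_++\gamma_-+\gamma_0)$ comes from the same Feynman graphs as the order-$a^2$ change in the rate caused by a classical wave

$$
{\cal A}^\mu=a\,\epsilon^\mu\cos k\cdot x,\qquad a^2=2\nu/\omega V\tag{7}
$$

Call that change $a^2r_G(\omega)$. There are $V\omega^2d\omega\,d\Omega/(2\pi)^3$ modes of each polarisation, so at any frequency

$$
R\;\omega\frac{dN}{d\omega\,d\Omega}=\frac{\omega^2f(f+1)}{4\pi^3}\sum_\epsilon r_G(\omega)\tag{8}
$$

Replacing $G$ by $\Theta$ in (8) gives the fluctuation term alone.

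In the Appendix we show that

$$
r_G(\omega)=\frac14\int dR\,(D^2+K)\,G+O(\omega^2)\tag{9}
$$

This is a relativistic weak-field form of an idea due to Brown and Goble, Kroll and Watson, and Rosenberg [9]: in a slow wave, a reaction behaves as an instantaneous collision between classical orbits. From (3c),

$$
e^{-Q^0/T}(D^2+K)\,e^{Q^0/T}=D^2+K+\frac2T(SD+\kappa)+\frac{S^2}{T^2}\tag{10}
$$

Also $\omega^2f(f+1)=T^2+O(\omega^2)$, and $Q^0=0$ on the support of $dR$. Inserting (9) and (10) into (8) proves (4).

We turn to (II). If the trigger does not depend on the momentum of any charged particle, then $D\Theta=K\Theta=0$, and the fluctuation term is $O(\omega^2)$. This extends the cancellation of [1] to every such reaction. The only thermal term left in (4) is then $2T\kappa$.

For example, let a neutral scalar of momentum $P$ decay into two particles of mass $m$ and charges $\pm e$, and put $v=\sqrt{1-4m^2/P^2}$. Averaging over the decay angles gives

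$$
\langle\kappa\rangle=-\frac{2e^2}{v\;n\cdot P}\,\ln\frac{1+v}{1-v}
$$

So the thermal change in the spectrum has the limit

$$
\omega\frac{d\Delta N}{d\omega}\to-\frac{4\alpha T}{\pi v|{\bf P}|}\,\ln\frac{1+v}{1-v}\;\ln\frac{P^0+|{\bf P}|}{P^0-|{\bf P}|}\tag{11}
$$

It is negative because absorption enlarges the phase space while emission reduces it. Equation (14b) of [1] leads to exactly (11). Equation (A7) of that preprint is $-2$ times (11): the sign of its (A5a) should be reversed, and the angular integral below its (A7) should have $\pi$ in place of $2\pi$.

Consider next a particle of charge $e$, energy $p_0$ and speed $v=\tanh y$, scattering off a central potential, with all final momenta accepted. Let $u(p_0)=v\sigma_{\rm tot}$. Now $D$ and $K$ act on the momentum distribution of the beam. The integrations are done in the Appendix, and give

$$
\omega\frac{dN^{\rm fluc}}{d\omega}\to\frac{2\alpha T^2}{\pi}\;\frac1{v\,p_0^2\,u}\;\frac{d}{dp_0}\Big[(y-v)\,p_0^2\,\frac{du}{dp_0}\Big]\tag{12}
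$$

This proves the conjecture of [1]. The limit vanishes throughout a range of energies if and only if the square bracket is constant there. For a slow particle with a constant cross section, for instance, it equals $4\alpha T^2/3\pi m^2v^2$. The energy spectrum is nevertheless finite in every case.

The same response function gives the thermal correction to the rate itself. We multiply $2r_\Theta/\omega V$ by $f$ and sum over the modes. At low temperature only small $\omega$ matters, and (9) with $\int d\omega\,\omega f=\pi^2T^2/6$ yields

$$
\Delta R=\frac{T^2}{96\pi}\int d\Omega\sum_\epsilon\int dR\,(D^2+K)\,\Theta+O(T^4)\tag{13}
$$

This holds for arbitrary smooth cuts on the momenta. It shows that the zero-frequency fluctuation term always equals $6/\pi^2$ times the $T^2$ term in $\Delta R/R$.

Two known results provide a check. For the total decay rate of a neutral particle the $T^2$ term vanishes, as in [6]. For that of a charged particle we may use (12) with $u\propto1/p_0$, the time-dilated width. This gives $\Delta R/R=-\pi\alpha T^2/3p_0^2$, which for a particle at rest is the result of [7].

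We come now to (III). Derivatives of the trigger appear in (4), so it cannot be used when the energy loss is fixed sharply. We treat two theories in which all orders in $e$ can be summed. In both, for given momenta of the particles, the transition operator is a number times

$$
B=\exp\sum_k\big(\beta_ka_k^\dagger-\beta_k^*a_k\big),\qquad \sum_{k\ {\rm in}\ d\omega}|\beta_k|^2=A(\omega)\,\frac{d\omega}{\omega}\tag{14}
$$

Here $A(\omega)$ is continuous, non-negative and integrable, and

$$
A\equiv A(0)=\frac1{16\pi^3}\int d\Omega\sum_\epsilon S^2\tag{15}
$$

which is of order $\alpha$. We take $A>0$.

The first theory is the soft-current approximation used by Weldon [2]. It applies to any reaction, at any speeds, and neglects recoil. With an ultraviolet cut-off $\Lambda$ it has $A(\omega)=Ae^{-\omega/\Lambda}$.

The second is a non-relativistic charge coupled to the photons in the dipole approximation, with a form factor and a positive bare mass. It scatters from ${\bf p}$ to ${\bf p}'$ in Born approximation off a potential $U$. Without $U$ the Hamiltonian is quadratic, and its diagonalisation is known [10]. It becomes ${\bf p}^2/2m+\sum\omega_ka_k^\dagger a_k$, where $m$ is the renormalised mass and the $a_k$ annihilate outgoing photons. The position of the charge is ${\bf X}+\boldsymbol\xi$, with ${\bf X}$ conjugate to ${\bf p}$ and $\boldsymbol\xi$ linear in the $a_k$ and $a_k^\dagger$. Each component of $\boldsymbol\xi$ has spectral density ${\rm Im}\,\chi(\omega)/\pi$, where $\chi$ is the response of the position to an applied force, and $\omega\,{\rm Im}\,\chi\to2\alpha/3m^2$ as $\omega\to0$.

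The matrix element of $U$ in this second theory is therefore $\tilde U({\bf p}'-{\bf p})\exp[i({\bf p}'-{\bf p})\cdot\boldsymbol\xi]$. This has the form (14), with $A(\omega)=({\bf p}-{\bf p}')^2\,\omega\,{\rm Im}\,\chi/\pi$. Radiation reaction, Thomson scattering and the change in the kinetic energy of the charge are all included exactly.

Let $l_k$ be the net number of photons that $B$ adds to mode $k$. Its thermal characteristic function is

$$
\big\langle e^{i\sum l_k\theta_k}\big\rangle=\exp\sum_k|\beta_k|^2\Big[(f_k+1)(e^{i\theta_k}-1)+f_k(e^{-i\theta_k}-1)\Big]\tag{16}
$$

With $\theta_k=\omega_kt$ we call this $Z(t)$. The distribution of the energy $E$ given to the photons is ${\cal P}(E)=\int dt\,e^{-iEt}Z(t)/2\pi$.

The final excess in mode $k$ is $(\nu_k-f_k)+l_k$. The thermal weight $w_\nu=f^\nu/(f+1)^{\nu+1}$ obeys $f(f+1)\,\partial w_\nu/\partial f=(\nu-f)w_\nu$. So we insert the excess into the average (16) by applying the operator

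$$
f_k(f_k+1)\frac{\partial}{\partial f_k}-i\frac{\partial}{\partial\theta_k}\tag{17}
$$

This multiplies (16) by $|\beta_k|^2\big[(f_k+1)e^{i\theta_k/2}-f_ke^{-i\theta_k/2}\big]^2$. After Fourier transformation we have the spectrum in events with energy loss $E$, to all orders in $e$:

$$
{\cal P}(E)\;\omega\frac{dN}{d\omega}=A(\omega)\Big[(f+1)^2{\cal P}(E-\omega)+f^2{\cal P}(E+\omega)-2f(f+1){\cal P}(E)\Big]\tag{18}
$$

Expressions of this type, averaged over $E$, occur in the theory of radiation from tunnel junctions [11].

We prove in the Appendix that the square bracket in (18) is bounded uniformly in $\omega$ and $E$, and that

$$
{\cal P}(E)\;\omega\frac{dN}{d\omega}\to A\Big(1-T\frac{\partial}{\partial E}\Big)^2{\cal P}(E)\qquad{\rm as}\ \omega\to0\tag{19}
$$

Thus the energy spectrum stays finite however sharp the trigger is. Multiplying (17) by $\omega_k$ and summing over $k$ gives $T^2\partial/\partial T-i\,\partial/\partial t$, so the total excess energy is

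$$
\int_0^\infty d\omega\;\omega\frac{dN}{d\omega}=E+T^2\frac{\partial}{\partial T}\ln{\cal P}(E)\tag{20}
$$

In the dipole theory, (19) shows that the limit (4), summed over directions, holds to all orders in $e$. The exact rate is $dR\propto d^3p\,d^3p'\,|\tilde U|^2{\cal P}(E)$, with $E=({\bf p}^2-{\bf p}'^2)/2m$. The dipole forms of (3) are

$$
D=-e\,\hat{\boldsymbol\epsilon}\cdot(\nabla_{\bf p}+\nabla_{{\bf p}'}),\qquad S=DE,\qquad \kappa=K=0
$$

Since $D$ annihilates every function of ${\bf p}-{\bf p}'$, we have $S^2(1-T\partial_E)^2{\cal P}=(S-TD)^2{\cal P}$. Take a smooth trigger of compact support that excludes ${\bf p}={\bf p}'$. Then (15), (19) and an integration by parts give $(S+TD)^2\Theta$ under the integral. This is (4), with the exact $dR$.

In the soft-current theory, Weldon [2] found that when $T$ and $|E|$ are much less than $\Lambda$,

$$
{\cal P}(E)=\Big(\frac{2\pi T}{\Lambda}\Big)^A\frac{e^{E/2T}\,g(E)}{4\pi^2T\,\Gamma(A)},\qquad g(E)=|\Gamma(z)|^2,\qquad z=\frac A2+\frac{iE}{2\pi T}\tag{21}
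$$

The cut-off cancels from (18), which for $\Lambda\to\infty$ becomes

$$
\boxed{\;\omega\frac{dN}{d\omega}=A\;\frac{e^{\omega/2T}g(E-\omega)+e^{-\omega/2T}g(E+\omega)-2g(E)}{4\sinh^2(\omega/2T)\;g(E)}\;}\tag{22}
$$

With $\psi=\Gamma'/\Gamma$, equations (19) and (20) become

$$
\omega\frac{dN}{d\omega}\to A\Big[\Big(\frac12+\frac{{\rm Im}\,\psi(z)}{\pi}\Big)^2-\frac{{\rm Re}\,\psi'(z)}{2\pi^2}\Big]\tag{23a}
$$

$$
\int_0^\infty d\omega\;\omega\frac{dN}{d\omega}=(A-1)\,T+E\Big(\frac12+\frac{{\rm Im}\,\psi(z)}{\pi}\Big)\tag{23b}
$$

When $E\gg T$ these approach their vacuum values, $A$ and $E$.

For elastic events, $E=0$, the result is quite different. At small $A$ the limit (23a) is $-2/\pi^2A+O(A)$, which has no expansion in positive powers of $\alpha$. For $\omega\ll T$ the spectrum (22) is a narrow dip,

$$
\omega\frac{dN}{d\omega}\simeq-\frac{2AT^2}{\omega^2+(\pi AT)^2}\tag{24}
$$

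The total excess energy is $-(1-A)T$, which does not tend to zero with $\alpha$. No energy is exchanged in these events. The deficit arises because the trigger favours initial states of the bath with fewer soft photons.

This may be compared with lowest order. There a window $|E|<\Delta E$ gives $-2Af(f+1)$ for $\omega>\Delta E$, and so a total of about $-2AT^2/\Delta E$. That is the same $(\Delta E)^{-1}$ failure as was met in [1]. The sum of all orders replaces it by the finite value $-(1-A)T$.

We have not treated the full relativistic theory, with recoil, beyond order $e^2$. There Compton scattering of the bath off the external particles also changes the spectrum, by an amount that depends on how long they stay in the bath.

&nbsp;

**Appendix**

We first prove (9). In the wave (7) put $\phi=k\cdot x$ and $s=a\cos\phi$. A classical particle whose momentum is $p_i$ when $s=0$ has kinetic momentum

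$$
\pi_i(s)=p_i-e_is\,\epsilon+\frac{2e_is\;\epsilon\cdot p_i+e_i^2s^2}{2\,n\cdot p_i}\;n\tag{A1}
$$

Differentiation shows that $p\to\pi(s)$ is the flow generated by $D$. It preserves $p_i^2$ and $n\cdot p_i$, and it translates $\epsilon\cdot p_i$. As $d^3p/p^0=d(n\cdot p)\,d^2p_\perp/(n\cdot p)$, it also preserves the measure $dp$, so we may integrate $D$ by parts.

The average of $\pi_i$ over $\phi$ is the momentum in the bath,

$$
q_i=p_i+\frac{e_i^2a^2}{4\,n\cdot p_i}\;n\tag{A2}
$$

The map $p_i\to q_i$ has unit Jacobian, so $dp$ is also the invariant measure on the shifted mass shell. To order $a^2$, any function of the $q_i$ is $(1+\tfrac14a^2K)$ acting on the same function of the $p_i$.

Gauge invariance requires every Green function in the wave to be built from the operators $\Pi_i=i\partial-e_i{\cal A}$, with extra terms that contain the field strength $F$. Changes in the ordering of the $\Pi_i$ give terms of the latter kind. By our smoothness assumption the coefficients are finite, and each $F$ or derivative of $F$ carries at least one power of $\omega$.

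In particular, the wave function of an external particle of spin $j$, taken with $2j+1$ components, obeys

$$
(\Pi_i^2-m_i^2)\,\Phi_i=F_{\mu\nu}\,{\cal M}_i^{\mu\nu}(\Pi_i)\,\Phi_i+O(\omega^2)\tag{A3}
$$

The matrix ${\cal M}_i$ describes the dipole couplings and is Hermitian, because probability is conserved. We extract Volkov's phase [12] by writing

$$
\Phi_i=e^{-i(q_i\cdot x+\Psi_i/\omega)}\,\zeta_i(\phi),\qquad \Psi_i=e_ia\,\frac{\epsilon\cdot p_i}{n\cdot p_i}\,\sin\phi+\frac{e_i^2a^2}{8\,n\cdot p_i}\,\sin2\phi\tag{A4}
$$

On $\zeta_i$, the operator $\Pi_i$ acts as $\pi_i(s)+i\omega n\,\partial_\phi$. Since $\pi_i^2=m_i^2$ and $n^2=0$, equation (A3) reduces to

$$
i\,(n\cdot p_i)\,\frac{d\zeta_i}{d\phi}=\frac{ds}{d\phi}\;n_\mu\epsilon_\nu{\cal M}_i^{\mu\nu}(\pi_i)\,\zeta_i+O(\omega)\tag{A5}
$$

Hence $\zeta_i$ is a unitary matrix depending only on $s$, applied to a constant spin vector, plus corrections of order $\omega$. Through order $a^2$ these corrections are periodic in $\phi$, apart from a further shift of order $a^2\omega^2$ in $q_i^2$. That shift changes $r_G$ only by $O(\omega^2)$.

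The amplitude is the amputated Green function acting on these wave functions, conjugated for the outgoing particles. Let $M(p)$ be the non-radiative amplitude, extended smoothly away from $Q=0$. The choice of extension will drop out. The amplitude in the wave is then

$$
\int d^4x\;\exp\Big[-i\sum_i\eta_iq_i\cdot x-\frac i\omega\Big(aS\sin\phi+\frac{a^2\kappa}{8}\sin2\phi\Big)\Big]\,h(\phi)\tag{A6}
$$

where

$$
h=M+a\,(b_+e^{i\phi}+b_-e^{-i\phi})+a^2\big(c+{\rm terms\ in\ }e^{\pm2i\phi}\big)+O(a^3)
$$

The coefficients $b_\pm$ and $c$ contain all the structure of the particles, and they are smooth at $\omega=0$.

At $\omega=0$, $h$ is $M(\pi(s))$ multiplied by unitary spin matrices. Write it as $M+s\mu_1+\tfrac12s^2\mu_2+\dots$, so that $b_\pm=\tfrac12\mu_1$ and $c=\tfrac14\mu_2$. Summed over spins, $|h|^2=W(\pi(s))$. Comparing powers of $s$,

$$
2\,{\rm Re}\,M^\dagger\mu_1=DW,\qquad 2|\mu_1|^2+2\,{\rm Re}\,M^\dagger\mu_2=D^2W\tag{A7}
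$$

Now expand (A6) as $\sum_l(2\pi)^4\delta^4\big(\sum\eta_iq_i-lk\big)M_l$, where $l$ is the net number of photons emitted. The terms that affect the rate in order $a^2$ are

$$
M_{\pm1}=a\Big(b_\pm\mp\frac{SM}{2\omega}\Big),\qquad M_0=M+a^2\Big(c+\frac{S(b_+-b_-)}{2\omega}-\frac{S^2M}{4\omega^2}\Big)\tag{A8}
$$

Put $\delta(\lambda)=(2\pi)^4\delta^4(Q-\lambda n)$, $\delta_\pm=\delta(\pm\omega)$ and $\delta_0=\delta(0)$. Squaring (A8), and using (A2) in the $l=0$ term, we find

$$
\begin{aligned}
r_G=\int dp\;G\,\Big\{&S^2W\,\frac{\delta_++\delta_--2\delta_0}{4\omega^2}-S\,{\rm Re}(M^\dagger b_+)\,\frac{\delta_+-\delta_0}{\omega}+S\,{\rm Re}(M^\dagger b_-)\,\frac{\delta_--\delta_0}{\omega}\\
&+|b_+|^2\delta_++|b_-|^2\delta_-+2\,{\rm Re}(M^\dagger c)\,\delta_0\Big\}+\frac14\int dp\;W\,K(G\delta_0)
\end{aligned}\tag{A9}
$$

Every inverse power of $\omega$ now belongs to a difference quotient. Because the velocities are not all equal, the map $p\to Q$ has rank four, and so the integral of a smooth function against $\delta(\lambda)$ is smooth in $\lambda$. Therefore $r_G$ is smooth at $\omega=0$, and its value there involves $b_\pm$ and $c$ only at $\omega=0$. This is why the structure of the particles does not enter.

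With primes denoting $\lambda$-derivatives at $\lambda=0$, equations (A7) and (A9) give

$$
4r_G(0)=\int dp\,\Big\{G\,\big[S^2W\delta''-2S(DW)\,\delta'+(D^2W)\,\delta_0+W\,K\delta_0\big]+W\delta_0\,KG\Big\}\tag{A10}
$$

By (3c), $D\delta_0=-S\delta'$ and $K\delta_0=-\kappa\delta'$, while $D^2\delta_0=S^2\delta''-\kappa\delta'$. The square bracket is thus $D^2(W\delta_0)$, which is independent of how $M$ was extended. Two integrations by parts give the leading term of (9). Finally, the wave (7) is unchanged by $k\to-k$, so $r_G$ is even in $\omega$ and the remainder is $O(\omega^2)$.

Next we derive (12). The trigger is the beam density $w({\bf p})$. After integration over the final momenta, $dR$ is proportional to $u(p_0)\,d^3p$. The sum of $D^2+K$ over photon directions and polarisations commutes with rotations, so we may replace $w$ by its angular average, regarded as a function of the on-shell energy $p_0$. With $v_n=\hat{\bf n}\cdot{\bf v}$,

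$$
(D^2+K)\,w=e^2\Big(\frac{\epsilon\cdot p}{n\cdot p}\Big)^2w''+\frac{e^2}{p_0}\,\frac{1+v_n}{1-v_n}\,w'\tag{A11}
$$

The angular averages of $1/(1-v_n)$ and $\sum_\epsilon(\epsilon\cdot p/n\cdot p)^2$ are $y/v$ and $2(y/v-1)$. Also $d(y-v)/dp_0=v/p_0$. Hence

$$
\int d\Omega\sum_\epsilon(D^2+K)\,w=8\pi e^2\Big[\Big(\frac yv-1\Big)w''+\Big(\frac{2y}v-1\Big)\frac{w'}{p_0}\Big]=\frac{8\pi e^2}{v\,p_0^2}\,\frac d{dp_0}\Big[(y-v)\,p_0^2\,w'\Big]\tag{A12}
$$

This operator is symmetric with respect to $d^3p=4\pi vp_0^2\,dp_0$, so we may move it from $w$ to $u$. Letting the beam become monoenergetic then gives (12).

It remains to bound (18). Its square bracket is

$$
\int\frac{dt}{2\pi}\;e^{-iEt}\,Z(t)\,\Big[\cos\frac{\omega t}2+i\coth\frac{\omega}{2T}\,\sin\frac{\omega t}2\Big]^2\tag{A13}
$$

The last factor has modulus

$$
1+\frac{\sin^2(\omega t/2)}{\sinh^2(\omega/2T)}\le1+T^2t^2\tag{A14}
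$$

and it tends to $(1+iTt)^2$ as $\omega\to0$. Choose $\omega_0$ such that $A(\omega)\ge A/2$ for $\omega<\omega_0$. Using $\coth(\omega/2T)\ge2T/\omega$ in (16),

$$
-\ln|Z(t)|=\int_0^\infty\frac{d\omega}\omega\,A(\omega)\coth\frac\omega{2T}\,(1-\cos\omega t)\;\ge\;AT\Big(\frac{\pi|t|}2-\frac2{\omega_0}\Big)\tag{A15}
$$

So $(1+T^2t^2)|Z(t)|$ is integrable. This bounds (A13) uniformly in $\omega$ and $E$, and dominated convergence gives (19). Since $A(\omega)$ is integrable, the same bound justifies the sum over modes that leads to (20).

&nbsp;
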